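\documentclass{amsart}

\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Linnell's Rationality Criterion]
{A Short Proof Of Linnell's Rationality Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a free group and let $U(G)$ be the ring of operators
affiliated to its von Neumann algebra.  Linnell described the division
closure of $\mathbb{C}G$ in $U(G)$ by a finite rank condition, building
on a theorem of Duchamp and Reutenauer for bounded operators.  We give
a short proof of both results, using the projection onto the graph of
an operator and one factorization of a matrix over $\mathbb{C}G$.  When
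$G$ is not finitely generated the criterion needs an extra finiteness
condition, and we show by an example that this cannot be dropped.

\begin{center}
\textbf{Une preuve courte du crit\`ere de rationalit\'e de Linnell}
\end{center}

\textbf{R\'esum\'e } --
Nous donnons une preuve courte du crit\`ere de Linnell et du
th\'eor\`eme de Duchamp et Reutenauer.  Pour un groupe libre de rang
infini, une condition de finitude suppl\'ementaire est n\'ecessaire.
\end{abstract}

\keywords{affiliated operator, finite rank, division closure, free group}

\subjclass{Primary: 22D25; Secondary: 20C07, 46L10}

\maketitle

\textbf{Version fran\c{c}aise abr\'eg\'ee } --
Soit $u = s^{-1}a = bt^{-1}$ un op\'erateur affili\'e \`a l'alg\`ebre
de von Neumann d'un groupe libre $G$ de type fini, et soit $P$
l'op\'erateur de Connes.  Selon le crit\`ere de Linnell, $u$ est
rationnel exactement lorsque $sPb - aPt$ et $sP^{-1}b - aP^{-1}t$ sont
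de rang fini.  Nous nous ramenons au cas born\'e en rempla\c{c}ant $u$
par la projection sur son graphe.  Dans le cas born\'e, la condition de
rang fournit un syst\`eme lin\'eaire fini sur $\mathbb{C}G$.  Sa
matrice s'\'ecrit $(1-C)(1-B)$, o\`u les puissances de $B$ et de $C$
tendent vers z\'ero en norme; elle est donc inversible sur $C_r^*(G)$.

\section{Introduction} \label{Sintroduction}

Let $G$ be the free group on a set $X$, and let $\mathbb{C}G$ act by
left multiplication on the Hilbert space $L^2(G)$ with orthonormal
basis $G$.  We write $C_r^*(G)$ and $W(G)$ for the norm and weak
closures of $\mathbb{C}G$, and $U(G)$ for the ring of closed densely
defined operators affiliated to $W(G)$.  Each $u \in U(G)$ has a
\emph{presentation}, by which we mean an expression
\[
u = s^{-1}a = bt^{-1}
\]
with $a,b,s,t \in W(G)$ and $s,t$ invertible in $U(G)$.

Given rings $R \subseteq S$, the \emph{division closure} of $R$ in $S$
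is the least subring which contains $R$, and contains the inverse of
each of its elements that is invertible in $S$.  The \emph{rational
closure} consists of the entries of the inverses of those square
matrices over $R$ that are invertible over $S$.  Let $D(G)$ be the
division closure of $\mathbb{C}G$ in $U(G)$, and let $S(G)$ be the
rational closure of $\mathbb{C}G$ in $C_r^*(G)$.

The Cayley tree of $G$ has edge set
$E = \{\{g,gx\} \mid g \in G,\ x \in X\}$.  Connes's unitary operator
$P \colon L^2(G) \to L^2(E) \oplus \mathbb{C}$ sends the vertex $1$ to
$(0,1)$, and sends any other vertex to the first edge on its path to
$1$ \cite[p.~341]{connes}.  We regard $L^2(E)$ as a Hilbert sum of
copies of $L^2(G)$ indexed by $X$, the edge $\{g,gx\}$ being the vector
$g$ in the copy $x$, and we write $P_x \colon L^2(G) \to L^2(G)$ for
the corresponding component of $P$.  The algebra $W(G)$ acts diagonally
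on $L^2(E)$ and as zero on $\mathbb{C}$; the convention on $\mathbb{C}$
has no effect on finiteness of rank.

Connes asked whether $S(G)$ consists of all $a \in C_r^*(G)$ such that
$Pa - aP$ has finite rank \cite[p.~342]{connes}.  For finite $X$,
Duchamp and Reutenauer \cite{duchreut} proved this, even with $W(G)$ in
place of $C_r^*(G)$.  Linnell \cite{linnell} passed to unbounded
operators by considering
\begin{equation} \label{Etwo}
sPb - aPt \quad \text{and} \quad sP^{-1}b - aP^{-1}t .
\end{equation}
Let $R(G)$ be the set of $u \in U(G)$ for which both of these have
finite rank for every presentation of $u$, and let $R'(G)$ be the set
for which this happens for some presentation.  We shall prove

\begin{Thm} \label{Tmain}
Let $G$ be the free group on an arbitrary set $X$.
\begin{enumerate}[\normalfont (i)]
\item $D(G) \subseteq R(G) = R'(G)$, and all three are equal if $X$ is
finite.  In general, an operator with presentation
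$u = s^{-1}a = bt^{-1}$ lies in $D(G)$ if and only if $sPb - aPt$ has
finite rank and $sP_xb = aP_xt$ for all but finitely many $x \in X$.
\item $D(G) \cap W(G) = S(G)$.
\item Every element of $D(G)$ has a presentation with
$a,b,s,t \in S(G)$.
\end{enumerate}
\end{Thm}

For finite $X$ this gives the whole of \cite[theorem 1.1]{linnell}, and
with it the theorem of Duchamp and Reutenauer.  It also shows that the
second operator in \eqref{Etwo} is then redundant, as Linnell
suspected.  The size of $X$ is left unspecified in \cite{linnell}.  For
infinite $X$, Theorem \ref{Tmain} contains every assertion of Linnell's
theorem except the inclusion $R(G) \subseteq D(G)$, and that inclusion
is false.

\begin{Prop} \label{Pmain}
If $X$ is infinite, then $R(G) \cap W(G)$ is not contained in $D(G)$.
\end{Prop}

Linnell's proof assumes the result of \cite{duchreut}, and verifies in
turn that $R(G)$ is closed under sums, products, inverses and adjoints.
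The proof in \cite{duchreut} uses the theory of rational series to
obtain exponential decay of coefficients, and then applies Haagerup's
inequality \cite{haagerup}.  Miyagawa \cite{miyagawa} adapted both
arguments to semicircular systems.  Recently Yin \cite{yin} proved a
much more general criterion, for finite tuples of normal operators with
a dual system, which gives a different proof of the description of
$D(G)$ for finite $X$ and needs only one family of commutators.  It
rests on the theorem that the division closure is a division ring
\cite{div,msy}, and it does not yield (ii), which is quoted there from
\cite{linnell}.

The present proof assumes none of these results, and has two steps.
First, the ranks in question depend only on the projection onto the
graph of $u$.  This reduces us at once to bounded operators, with no
closure properties of $R(G)$ to check.  Second, a bounded operator
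satisfying the rank condition solves a finite linear system over
$\mathbb{C}G$, and the factorization \eqref{Efactor} shows directly
that the matrix of this system is invertible.

Several ingredients are borrowed.  The linear system is the classical
one attached to a series of finite Hankel rank \cite{fliess}, and the
idea of reading the Hankel matrix off the commutator is that of
\cite[proposition 5]{duchreut}; see also \cite[\S 3]{lauvreut}.  The
splitting of a generator into two partial isometries is familiar from
inequalities of Haagerup type \cite{haagpis}.  The graph projection
goes back to von Neumann and Stone \cite{stone}, and the left fraction
it produces is the one used at the end of Linnell's proof.  The
independence of ranks from the presentation, and their calculation from
an expression $u = \beta M^{-1}\gamma$, have counterparts in
\cite{yin}.

\section{Notation, Terminology and Assumed Results} \label{Snotation}

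Put $Y = X \cup X^{-1}$.  Elements of $G$ are regarded as reduced words
in $Y$, and $|g|$ is the length of $g$.  The product $gh$ is called
\emph{reduced} if $|gh| = |g| + |h|$.  Let $r_g$ be the unitary
operator $h \mapsto hg$ on $L^2(G)$.  For $a \in W(G)$, the image of
the basis vector $1$ is written $\hat{a} = \sum_g a_g g$; it determines
$a$.  Operators on $L^2(G)$ act on columns of vectors coordinatewise,
and so commute with scalar matrices.  We write $[A,B] = AB - BA$.

The rank $\rk A \in \{0,1,\dots,\infty\}$ of a bounded operator equals
that of $A^*$, and equals the dimension of the span of the rows of its
matrix.  It is unchanged if $A$ is multiplied on the left by a bounded
injective operator, or (since finite dimensional subspaces are closed)
on the right by a bounded operator with dense image.

We assume the following standard facts, which hold for all groups.
\begin{enumerate}[(A)]
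\item $W(G)$ and $U(G)$ consist of the bounded operators, respectively
the closed densely defined operators, which commute with all the $r_g$.
The product in $U(G)$ is the closure of the composite.  Injective
elements of $W(G)$ are invertible in $U(G)$, and finitely many elements
of $U(G)$ have a common left denominator and a common right denominator
in $W(G)$.  See \cite{ber} for the ring $U(G)$.

\item The rational closure of a subring is a subring
\cite[theorem 7.1.2]{cohn}, and it contains the division closure.
(Write an entry of $M^{-1}$ as $u = \beta M^{-1}\gamma$, with $\beta$ a
coordinate row and $\gamma$ a coordinate column.  If $u$ is invertible,
then $u^{-1}$ is the last entry of the inverse of
$\left(\begin{smallmatrix} M & \gamma \\ -\beta & 0
\end{smallmatrix}\right)$.)
\end{enumerate}

Two elementary lemmas will be used.  The first is Gaussian elimination.

\begin{Lem} \label{Lgauss}
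$S(G)$ is the division closure of $\mathbb{C}G$ in $C_r^*(G)$.  In
particular $S(G) \subseteq D(G) \cap W(G)$.
\end{Lem}
\begin{proof}
Let $\Delta$ be this division closure, so $\Delta \subseteq D(G)$, and
$\Delta \subseteq S(G)$ by (B).  Since $M^{-1} = (M^*M)^{-1}M^*$, it is
enough to show that if $N \in \M_n(\Delta)$ is positive and invertible
over $C_r^*(G)$, then $N^{-1} \in \M_n(\Delta)$.  The corner $N_{11}$
is positive and invertible, so $N_{11}^{-1} \in \Delta$.  Clearing the
first row and column gives $N = K^*(N_{11} \oplus N')K$, where $K$ and
$K^*$ are unitriangular over $\Delta$, and $N' \in \M_{n-1}(\Delta)$ is
again positive and invertible.  Now use induction on $n$.
\end{proof}

\begin{Lem} \label{Lgraph}
Let $u \in U(G)$, and let $e = (e_{ij})$ be the orthogonal projection
of $L^2(G)^2$ onto the graph of $u$.
\begin{enumerate}[\normalfont (i)]
\item $e \in \M_2(W(G))$, and
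$u = (1 - e_{22})^{-1}e_{21} = e_{21}e_{11}^{-1}$ is a presentation.
\item If $u = s^{-1}a = bt^{-1}$ is any presentation and $Z$ is a
bounded operator between Hilbert sums of copies of $L^2(G)$, then
\[
\rk (sZb - aZt) = \rk \bigl( (1-e)Ze \bigr).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
(i) The graph is invariant under all the $r_g$, so
$e \in \M_2(W(G))$.  As $e(h,0)$ lies in the graph for every $h$, we
have $ue_{11} = e_{21}$.  As $e$ fixes $(h,uh)$ for $h \in \dom(u)$, we
have $e_{21} = (1-e_{22})u$.  If $e_{11}h = 0$, then
$\|e(h,0)\|^2 = \langle e_{11}h,h \rangle = 0$, so $h \perp \dom(u)$
and $h = 0$.  Likewise if $(1-e_{22})h = 0$, then $(0,h)$ lies in the
graph and $h = 0$.  Thus $e_{11}$ and $1 - e_{22}$ are invertible in
$U(G)$.

(ii) Put $\sigma = (-a \ \ s)$ and
$\tau = \left(\begin{smallmatrix} t \\ b \end{smallmatrix}\right)$.
The equations $u = s^{-1}a$ and $u = bt^{-1}$ say that the graph of $u$
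is both $\ker \sigma$ and the closure of $\im \tau$.  Hence
\[
sZb - aZt = \sigma Z \tau = \sigma \, (1-e)Ze \, \tau .
\]
Here $\sigma$ is injective on $\im(1-e)$ and $\im \tau$ is dense in
$\im e$, and this remains so on any Hilbert sum of copies of $L^2(G)$.
So the outer factors do not change the rank.
\end{proof}

\section{Proofs}

We begin by replacing $P$ with self-adjoint operators.  For $y \in Y$,
let $Q_y$ be the projection of $L^2(G)$ onto the closed span of the
words ending in $y$.  For $u = s^{-1}a = bt^{-1}$, set
\[
\nu_y(u) = \rk (sQ_yb - aQ_yt), \qquad
\nu(u) = \sum_{y \in Y} \nu_y(u).
\]
These numbers do not depend on the presentation, by Lemma \ref{Lgraph}.
In particular $\nu_y(u) = \rk [Q_y,u]$ when $u \in W(G)$.  Our aim is
to show that $u \in D(G)$ exactly when $\nu(u) < \infty$.

\begin{Lem} \label{Lcomponents}
Let $u = s^{-1}a = bt^{-1}$ be a presentation and let $x \in X$.  Then
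\[
\rk (sP_xb - aP_xt) = \rk (sP_x^*b - aP_x^*t)
= \nu_{x^{-1}}(u) = \nu_x(u).
\]
\end{Lem}
\begin{proof}
A word $g$ ends in $x^{-1}$ if and only if $gx$ does not end in $x$, so
$Q_{x^{-1}} = 1 - r_x^{-1}Q_xr_x$.  By the definition of $P$,
\begin{equation} \label{EP}
P_x = r_x^{-1}Q_x + Q_{x^{-1}} = 1 + r_x^{-1}Q_x(1 - r_x).
\end{equation}
Write $d(Z) = sZb - aZt$.  Since $d(1) = 0$ and $r_x$ commutes with
$W(G)$, the operators $d(P_x)$, $d(P_x^*)$ and $d(Q_{x^{-1}})$ are
respectively
\[
r_x^{-1}d(Q_x)(1 - r_x), \qquad (1 - r_x^{-1})d(Q_x)r_x, \qquad
-r_x^{-1}d(Q_x)r_x .
\]
As $x$ has infinite order, $1 - r_x^{-1}$ is injective and its adjoint
$1 - r_x$ has dense image.  So all three have the rank of $d(Q_x)$.
\end{proof}

Next comes the bounded case.  For $g \in G$, define a partial isometry
$T_g$ on $L^2(G)$ by $T_gh = gh$ if $gh$ is reduced, and $T_gh = 0$
otherwise ($h \in G$).  Thus $T_g^*$ deletes the prefix $g$, and kills
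the words without that prefix.  The $T_g$ with $g$ of a given length
have mutually orthogonal images, and
\begin{equation} \label{ET}
T_gT_h =
\begin{cases}
T_{gh} & \text{if $gh$ is reduced,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Left multiplication by $y \in Y$ is $T_y + T_{y^{-1}}^*$.  Finally, if
$a \in W(G)$, $g,h \in G$ and $g$ ends in $y$, then
\begin{equation} \label{Ehankel}
\langle Q_ya(1 - Q_y)h^{-1}, g \rangle
= \langle T_g^*\hat{a}, h \rangle ,
\end{equation}
because both sides are $0$ if $h$ begins with $y^{-1}$, and are
$a_{gh}$ if it does not.

\begin{Lem} \label{Lbounded}
If $a \in W(G)$ and $\nu(a) < \infty$, then $a \in S(G)$.
\end{Lem}
\begin{proof}
We may suppose $a \ne 0$.  Let $V$ be the span of the vectors
$T_g^*\hat{a}$ with $g \in G$.  By \eqref{Ehankel}, those for which $g$
ends in $y$ are rows of the matrix of
$Q_ya(1 - Q_y) = [Q_y,a](1 - Q_y)$, with the columns relabelled, so
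they span a space of dimension at most $\nu_y(a)$.  Hence $V$ is finite
dimensional.  Moreover \eqref{ET} shows that $V$ is invariant under
every $T_g^*$, and that $T_y^*V = 0$ whenever $\nu_y(a) = 0$.

Let $f \in L^2(G)^n$ be a column whose entries form an orthonormal
basis of $V$, and define $A_g \in \M_n(\mathbb{C})$ by $T_g^*f = A_gf$.
Then $A_gA_hf = T_h^*T_g^*f$, so the $A_g$ also multiply according to
the rule \eqref{ET}.  Only finitely many $A_y$ with $y \in Y$ are
nonzero, so we may put
$\Lambda = \sum_{y \in Y} A_y \, y \in \M_n(\mathbb{C}G)$.  Now
$\Lambda f = \sum_y yT_y^*f$ is $f$ with its constant term removed.
Therefore
\begin{equation} \label{Esystem}
(1 - \Lambda)f = c \quad \text{for some scalar column } c .
\end{equation}

To invert $1 - \Lambda$, write $\Lambda = B + C$, where
\[
B = \sum_{y \in Y} A_yT_y, \qquad
C = \sum_{y \in Y} A_yT_{y^{-1}}^* .
\]
Every term $A_yA_zT_{y^{-1}}^*T_z$ of $CB$ vanishes: if $z \ne y^{-1}$
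then $T_{y^{-1}}^*T_z = 0$, and if $z = y^{-1}$ then $A_yA_z = 0$.
Consequently
\begin{equation} \label{Efactor}
1 - \Lambda = (1 - C)(1 - B).
\end{equation}
By the multiplication rule, $B^k = \sum_{|g| = k} A_gT_g$ and
$(C^k)^* = \sum_{|g| = k} A_g^*T_{g^{-1}}$, and in each sum the terms
have orthogonal images.  As the entries of $f$ are orthonormal,
$\|A_gf\|$ is the Hilbert--Schmidt norm of $A_g$.  So
\[
\max \bigl( \|B^k\|^2, \|C^k\|^2 \bigr)
\le \sum_{|g| = k} \|A_g\|^2
\le \sum_{|g| = k} \|T_g^*f\|^2 .
\]
The last sum is the squared norm of the part of $f$ supported on words
of length at least $k$, which is less than $1$ for large $k$.  Hence
$1 - B$ and $1 - C$ are invertible.  By \eqref{Efactor}, $1 - \Lambda$
has a bounded inverse, and so is invertible in the C*-algebra
$\M_n(C_r^*(G))$.

Thus $(1 - \Lambda)^{-1}$ is a matrix over $S(G)$.  By \eqref{Esystem},
every vector in $V$ is $\hat{w}$ for some $w \in S(G)$.  Since
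$\hat{a} \in V$, we conclude that $a \in S(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Suppose first that $\nu(u) < \infty$, and let $e$ be the projection
onto the graph of $u$.  In
\[
[Q_y,e] = (1-e)Q_ye - eQ_y(1-e)
\]
the two terms are adjoint to each other, so
$\rk [Q_y,e] \le 2\nu_y(u)$ by Lemma \ref{Lgraph}(ii).  Lemma
\ref{Lbounded} now puts the entries of $e$ in $S(G)$.  By Lemma
\ref{Lgraph}(i), $u$ has a presentation over $S(G)$, and so
$u \in D(G)$ by Lemma \ref{Lgauss}.

Conversely let $u \in D(G)$.  By (B), $u = \beta M^{-1}\gamma$, where
$M$ is a matrix over $\mathbb{C}G$ invertible over $U(G)$, $\beta$ is a
scalar row and $\gamma$ is a scalar column.  Choose denominators $s,t$
such that $p = s\beta M^{-1}$ and $q = M^{-1}\gamma t$ have entries in
$W(G)$.  Then $u = s^{-1}a = bt^{-1}$ with $a = p\gamma$ and
$b = \beta q$, and
\[
sQ_yb - aQ_yt = (s\beta)Q_yq - pQ_y(\gamma t) = p\,[M,Q_y]\,q .
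\]
For $z \in Y$, the words $h$ and $zh$ have the same last letter unless
$h \in \{1,z^{-1}\}$.  So $[z,Q_y]$ has finite rank, and it is zero
unless $y = z^{\pm 1}$.  The Leibniz rule gives
$\sum_y \rk [M,Q_y] < \infty$, whence $\nu(u) < \infty$.

We have shown that
\begin{equation} \label{Ecriterion}
D(G) = \{ u \in U(G) \mid \nu(u) < \infty \},
\end{equation}
and have proved (iii) on the way.  Part (ii) follows from
\eqref{Ecriterion} and Lemmas \ref{Lbounded} and \ref{Lgauss}.

For (i) we may ignore the summand $\mathbb{C}$.  Lemma
\ref{Lgraph}(ii), applied to $Z = (P_x)_{x \in X}$ and its adjoint,
gives $R(G) = R'(G)$.  By Lemma \ref{Lcomponents}, the component $x$ of
either operator in \eqref{Etwo} has rank
$\nu_x(u) = \nu_{x^{-1}}(u)$.  So for either of these operators,
$\nu(u) < \infty$ if and only if it has finite rank and only finitely
many nonzero components.  With \eqref{Ecriterion}, this proves (i).
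\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
Choose distinct $x_1, x_2, \ldots \in X$.  Our example is a weighted
harmonic mean of the elements $1 - x_n$.  In the ring of formal power
series in the noncommuting variables $x_n$, put
\[
v = \sum_{n \ge 1} 2^{-n}(1 - x_n)^{-1}
= 1 + \sum_{n \ge 1} 2^{-n}x_n(1 - x_n)^{-1},
\qquad \alpha = v^{-1} = \sum_g \alpha_g g ,
\]
and let $\alpha_g = 0$ if $g \in G$ is not a positive word in the
$x_n$.

We first show that $\alpha$ defines a bounded operator.  For complex
$z$ with $|z| < 1$, let $v(z) = \sum_n 2^{-n}(1 - zx_n)^{-1}$, a
holomorphic function with values in $C_r^*(G)$.  Since
$\operatorname{Re} (1 - \zeta)^{-1} \ge 1/2$ for $|\zeta| < 1$, we have
$\operatorname{Re} v(z) \ge 1/2$, so $v(z)$ is invertible and
$\|v(z)^{-1}\| \le 2$.  The coefficient of $g$ in $v(z)^{-1}$ is
$\alpha_g z^{|g|}$; this holds for $|z| < 1/2$ by the geometric series
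in $1 - v(z)$, and then for $|z| < 1$ by analytic continuation.  A weak
cluster point of $v(z)^{-1}$ as $z \to 1$ is therefore an element
$a \in W(G)$ with $\hat{a} = \alpha$.

Put $f_n = (1 - x_n)^{-1}\alpha$.  From
$\alpha = 1 - \sum_n 2^{-n}x_nf_n$ and $f_m = \alpha + x_mf_m$, we get
\[
T_{x_n}^*\alpha = -2^{-n}f_n, \qquad
T_{x_n}^*f_m = (\delta_{mn} - 2^{-n})f_n ,
\]
while $T_y^*$ kills $\alpha$ and the $f_m$ for all other letters $y$.
So $T_g^*\alpha$ is a multiple of $f_n$ if $g$ ends in $x_n$, and is
zero if $g$ ends in any other letter.  In particular
$(1 - x)T_g^*\alpha \in \mathbb{C}\alpha$ whenever $g$ ends in
$x \in X$.

Let $x \in X$.  Left multiplication by a positive word preserves the
set of words ending in $x$, so $[Q_x,a] = Q_xa(1 - Q_x)$.  By
\eqref{Ehankel},
\[
\langle [Q_x,a](1 - r_x)h^{-1}, g \rangle
= \langle (1 - x)T_g^*\alpha, h \rangle
\]
if $g$ ends in $x$, and the left side is zero for all other $g$.  In
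view of \eqref{EP}, every row of every $[P_x,a]$ is thus a multiple of
one fixed row, which has $\alpha_h$ in the column $h^{-1}$.  Hence
$Pa - aP$ has finite rank, and so does
$P^{-1}a - aP^{-1} = -P^{-1}(Pa - aP)P^{-1}$.  This shows that
$a \in R'(G) = R(G)$.  On the other hand
$\langle [Q_{x_n},a]1, x_n \rangle = -2^{-n} \ne 0$ for every $n$, so
$\nu(a) = \infty$, and $a \notin D(G)$ by \eqref{Ecriterion}.
\end{proof}

\end{document}
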